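\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,tikz,hyperref}
\usetikzlibrary{shapes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Longer blue lines in asymmetric Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every red-blue colouring of three-dimensional Euclidean space is shown to contain two red points at distance one or eleven blue points on a line with unit spacing. It is also shown that the length of the longest unavoidable blue line grows with the dimension at the same exponential rate as the chromatic number of the space.
\end{abstract}

\section{Introduction}
Given finite configurations $F_1$ and $F_2$, write
$$\E^n\rightarrow(F_1,F_2)$$
if every red-blue colouring of the Euclidean space $\E^n$ has a red congruent copy of $F_1$ or a blue congruent copy of $F_2$. No regularity of the colouring is assumed. Let $\ell_m$ be an $m$-term arithmetic progression whose common difference is a unit vector, and let $L(n)$ be the largest $m$ for which $\E^n\rightarrow(\ell_2,\ell_m)$. The study of this quantity goes back to Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{erdos}, who showed that $L(2)\ge4$. Later work includes the following.
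\begin{itemize}
\item Arman and Tsaturian~\cite{AT} proved $L(3)\ge6$, and Tsaturian~\cite{T} proved $L(2)\ge5$.
\item Hoff, Hu and Liu~\cite{HHL} recently proved $L(2)\ge7$. The consequence $L(3)\ge7$ is the best earlier bound in three dimensions that we know of.
\item An argument of Szlam~\cite{szlam} gives $L(n)\ge\chi(\E^n)-1$, where $\chi(\E^n)$ is the chromatic number of the unit distance graph on $\E^n$.
\item Conlon and Fox~\cite{CF} proved that $L(n)$ is at most exponential in $n$. Currier, Mody, Xie and Zhang~\cite{CMXZ} improved their bound to $L(n)\le(5+o(1))^n$.
\end{itemize}

The main result of this paper, proved in Section~\ref{s:11}, is
$$\E^3\rightarrow(\ell_2,\ell_{11}).$$
As in~\cite{HHL}, quadratic inequalities for the red set are combined with the Fourier method of de Oliveira Filho and Vallentin~\cite{OV}. A transfer theorem from~\cite{HHL}, which rests on a rigidity theorem of OpenAI~\cite{openai}, makes that method available for arbitrary colourings. The new ingredient is an inequality for the gaps between red points on a line. It was suggested by the observation of Aistleitner, Blomer and Radziwi\l\l~\cite{ABR} that Poissonian pair correlation forces gaps of $3/2$ times the average length.

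The exact value of $L(3)$ is not determined here, and we do not know whether $\E^3\rightarrow(\ell_2,\ell_{12})$. For general $n$, it is proved in Section~\ref{s:high} that
$$L(n)\le Cn^4\chi(\E^{n+2})$$
with an absolute constant $C$. Thus Szlam's bound gives the true exponential growth rate of $L(n)$. The same argument lowers the base $5$ in the bound of~\cite{CMXZ} to $3\sqrt3/2<2.6$.

\section{Existence of a blue $\ell_{11}$}\label{s:11}

\begin{theorem}\label{thm:11}
Every red-blue colouring of $\E^3$ without two red points at distance $1$ contains a blue $\ell_{11}$.
\end{theorem}

Let $\F$ be the field of real algebraic numbers. Call a red-blue colouring of $\F^3$ \emph{admissible} if it has no red $\ell_2$ and no blue $\ell_{11}$. A counterexample to Theorem~\ref{thm:11} would restrict to an admissible colouring, so it is enough to show that none exists. The proof uses four lemmas. The first is an adaptation of the rotation argument in~\cite[Lemma~2.2]{AT}.

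\begin{lemma}\label{l:five}
In an admissible colouring, if $x,u\in\F^3$ and $|u|=1$, then at most four of the points $x,x+u,\dots,x+9u$ are red.
\end{lemma}
\begin{proof}
Suppose that five of them are red. Take $v\in\F^3$ perpendicular to $u$ with $|v|=\frac{\sqrt3}2$. The points $P_j=x+(j-\frac12)u+v$, $0\le j\le10$, form an $\ell_{11}$ (see Figure~\ref{fig:five}). If $x+iu$ is red, then $P_i$ and $P_{i+1}$ are at distance $1$ from it, so they are blue. No two of the five red points are consecutive, so ten of the $P_j$ are made blue in this way. The remaining point $P_k$ is red, and the index $k$ does not depend on $v$. Since $\F$ is closed under square roots of positive numbers, there are two choices of $v$ at distance $1$ from each other. They give a red $\ell_2$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}
\draw[gray] (-0.8,0)--(9.8,0);
\draw[gray] (-0.8,0.866)--(9.8,0.866);
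\foreach \i in {0,2,4,7,9}{
 \draw[dashed] (\i-0.5,0.866)--(\i,0)--(\i+0.5,0.866);
 \node[diamond,fill=red,scale=0.5] at (\i,0) {};}
\foreach \i in {1,3,5,6,8} \fill[blue] (\i,0) circle (2pt);
\foreach \j in {0,1,2,3,4,5,7,8,9,10} \fill[blue] (\j-0.5,0.866) circle (2pt);
\node[diamond,fill=red,scale=0.5] at (5.5,0.866) {};
\node[above] at (-0.5,0.95) {$P_0$};
\node[above] at (5.5,0.95) {$P_k$};
\node[above] at (9.5,0.95) {$P_{10}$};
\node[below] at (0,-0.1) {$x$};
\node[below] at (9,-0.1) {$x+9u$};
\end{tikzpicture}
\caption{Diamonds are red points and dots are blue points.}\label{fig:five}
\end{figure}

Consequently, the gaps between successive red points of a unit progression lie between $2$ and $11$, and any four consecutive gaps add up to at least $10$. The next lemma concerns such sequences. A \emph{string} in a sequence consists of two or more consecutive terms. A string with sum $d$ has \emph{value} $8-d$ if $d\le11$, and value $0$ if $d\ge12$.

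\begin{lemma}\label{l:strings}
Consider a finite sequence of integers, each at least $2$, in which any four consecutive terms have sum at least $10$. If $k_2$ terms equal $2$ and $k_3$ terms equal $3$, then the total value of all strings is at most $4k_2+k_3$.
\end{lemma}
\begin{proof}
Append a term $12$ at both ends; this does not change the total value. Call the terms $2$ and $3$ \emph{short} and the others \emph{long}. A \emph{block} is a maximal run $b_1,\dots,b_s$ of short terms. It has long neighbours $g$ on the left and $g'$ on the right. Assign to the block all strings contained in $g,b_1,\dots,b_s,g'$. No string is assigned to two blocks. An unassigned string either has only long terms or has a long term in its interior, so its sum is at least $8$ and its value is at most $0$.

Put $x_i=1$ if $b_i=2$ and $x_i=0$ if $b_i=3$. It suffices to show that the strings assigned to the block have total value at most
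\begin{equation}\label{eq:allow}
s+3(x_1+\dots+x_s).
\end{equation}
The string containing both $g$ and $g'$ has value at most $0$. Call the other assigned strings containing $g$ the \emph{left strings}, and define the \emph{right strings} symmetrically. The only left string that can have positive value is $(g,b_1)$. This happens for $(4,2)$, of value $2$, and for $(4,3)$ and $(5,2)$, of value $1$.

Let $s=1$. If $b_1=2$, the total is at most $4$. If $b_1=3$, the total is at most $1$: this is clear unless $g=g'=4$, and then the total is $1+1-3$.

Let $s\ge2$. If $(g,b_1)$ is $(4,3)$ or $(5,2)$, then $(g,b_1,b_2)$ has sum $9$ or $10$, and the left strings have total value at most $0$. Hence the left strings always contribute at most $2x_1$, and the right strings at most $2x_s$. For $s=2$ the string $(b_1,b_2)$ has value $2+x_1+x_2$, which gives~\eqref{eq:allow}.

Finally, let $s\ge3$. If $(g,b_1)=(4,2)$, then the left strings include either $(4,2,3)$, of value $-1$, or $(4,2,2,b_3)$, of value at most $-2$. So the left strings now contribute at most $x_1$, and the right strings at most $x_s$. Inside the block, the strings with two and three terms have values
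$$2+x_i+x_{i+1}\qquad\text{and}\qquad-1+x_i+x_{i+1}+x_{i+2}.$$
A string with four terms contains at most two $2$s. Its value is $0$, $-3$ or $-2$ when it contains none, one or two, so it is at most $-(x_i+x_{i+1}+x_{i+2}+x_{i+3})$. Longer strings have value $0$.

Add up these estimates. The constant term is $2(s-1)-(s-2)=s$. The coefficients of $x_1$ and $x_s$ are at most $1+1+1$. For $1<i<s$, the term $b_i$ lies in two strings with two terms. Every three-term string of the block containing $b_i$, with at most one exception, extends to the right to a four-term string of the block. Therefore the coefficient of $x_i$ is at most $2+1$, and~\eqref{eq:allow} follows.
\end{proof}

A random admissible colouring is called \emph{stationary} if its distribution is invariant under translations by $\F^3$. For such a colouring, put
$$\delta=\Pr(0\text{ is red}),\qquad \kappa(z)=\Pr(0\text{ and }z\text{ are both red}).$$
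Define the weights
$$(w_2,w_3,\dots,w_{11})=(-2,-4,-4,-3,-2,-1,0,1,2,3).$$

\begin{lemma}\label{l:line}
For a stationary random admissible colouring and any unit vector $u\in\F^3$,
$$8\delta+\sum_{d=2}^{11}w_d\,\kappa(du)\ge1.$$
\end{lemma}
\begin{proof}
Let $N$ be large. Among the points $u,2u,\dots,Nu$, let $r$ be the number of red points and $k_d$ the number of red pairs at distance $d$. Let $a_1,\dots,a_{r-1}$ be the gaps between successive red points. Each gap lies between $2$ and $11$. The first eleven points include a red one, and so do the last eleven, so the sum of the gaps is at least $N-21$. By Lemma~\ref{l:five}, the gaps satisfy the hypothesis of Lemma~\ref{l:strings}.

Each red pair corresponds either to one gap or to a string of gaps, and a pair at distance $2$ or $3$ always corresponds to one gap. If $V$ is the total value of the strings, then
$$\sum_{d=2}^{11}(d-8)k_d=\sum_{i=1}^{r-1}(a_i-8)-V\ge N-21-8r-4k_2-k_3.$$
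Equivalently, $8r+\sum_d w_dk_d\ge N-21$. The expectations of $r$ and $k_d$ are $N\delta$ and $(N-d)\kappa(du)$. Take expectations, divide by $N$ and let $N\to\infty$.
\end{proof}

Let $S(t)=\frac{\sin t}{t}$, with $S(0)=1$ and $S(\infty)=0$. Put $\sigma=\frac9{10}$ and $\rho=\frac{9\sqrt6}{40}=0.551135\ldots$, so that a regular tetrahedron with edge $\sigma$ has circumradius $\rho$. Define
$$H(t)=\sum_{d=2}^{11}w_dS(dt)+1.58\,\bigl(6S(\sigma t)-4S(\rho t)\bigr)-30S(t).$$
Note that $H(0)=-10+3.16-30=-36.84$.

\begin{lemma}\label{l:H}
$H(t)\le3.05$ for all $t\in[0,\infty]$.
\end{lemma}
\begin{proof}
The cases $t=0$ and $t=\infty$ are clear. It remains to show that the function
$$\Phi(t)=t\,(3.05-H(t))=3.05t+30\sin t-\frac{9.48}{\sigma}\sin\sigma t+\frac{6.32}{\rho}\sin\rho t-\sum_{d=2}^{11}\frac{w_d}{d}\sin dt$$
is non-negative for $t>0$. The absolute values of the coefficients of the sines add up to less than $30+10.534+11.468+4.994<57$. Hence $\Phi(t)>0$ for $t\ge6\pi$.

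Since $\sum_d|w_d|d=128$, for all $t$ we have
$$|\Phi''(t)|\le30+9.48\sigma+6.32\rho+128<171.$$
Also $\Phi(0)=0$ and $\Phi'(0)=39.89$. Therefore $\Phi(t)\ge39.89t-85.5t^2\ge0$ for $0\le t\le\frac{5\pi}{36}$.

For the interval $[\frac{5\pi}{36},6\pi]$, direct evaluation gives the following lower bounds for $\Phi_j=\Phi(\frac{j\pi}{36})$.
\begin{center}\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{c|*{13}{c}}
\hline
$j$&5&14&26&36&42&46&48&50&51&52&53&54&55\\
$\Phi_j\ge$&16.9&28.9&31.1&17.6&8.2&3.4&1.7&1.0&0.69&0.37&0.23&0.41&0.88\\
\hline
$j$&57&60&64&70&78&90&100&106&110&113&115&117&118\\
$\Phi_j\ge$&1.9&3.3&7.0&16.3&34.5&35.1&23.5&13.2&7.1&3.2&1.7&0.79&0.43\\
\hline
$j$&119&120&122&125&130&138&144&160&176&188&198&206&216\\
$\Phi_j\ge$&0.37&0.67&2.0&4.9&14.2&32.3&55.1&82.3&56.4&26.8&20.6&31.0&58.0\\
\hline
\end{tabular}
\end{center}
Let $j<j'$ be successive indices in the table. On $[\frac{j\pi}{36},\frac{j'\pi}{36}]$, the function $\Phi$ differs from its linear interpolant by at most
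$$\frac{171}{8}\Bigl(\frac{\pi}{36}\Bigr)^2(j'-j)^2<0.163\,(j'-j)^2.$$
In every case both table entries exceed $0.163\,(j'-j)^2$, so $\Phi$ is positive on each of these intervals.
\end{proof}

The lemmas are combined by means of the following transfer theorem. It is the three-dimensional case of the theorem that concludes~\cite[Section~2]{HHL}, applied to the invariant measure constructed in that section and to the indicator of red minus $\delta$.

\begin{theorem}[Hoff, Hu and Liu~\cite{HHL}]\label{thm:transfer}
If an admissible colouring exists, then there is a stationary random admissible colouring with the following property. Let $z_1,\dots,z_N\in\F^3\setminus\{0\}$, and let $c,b_1,\dots,b_N$ be real numbers such that
$$c+\sum_{i=1}^Nb_i\bigl(\kappa(Rz_i)-\delta^2\bigr)\ge0\qquad\text{for all }R\in\mathrm{SO}(3,\F).$$
Then there is a non-negative measure $\nu$ on $[0,\infty]$, of total mass $\delta-\delta^2$, such that
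$$c+\int\sum_{i=1}^Nb_iS(|z_i|t)\,d\nu(t)\ge0.$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:11}]
Suppose that an admissible colouring exists, and take the random colouring given by Theorem~\ref{thm:transfer}. Let $u=(1,0,0)$. Let $v_1,\dots,v_4\in\F^3$ be the vertices of a regular tetrahedron with edge $\sigma$ and centre $0$. Fix $R\in\mathrm{SO}(3,\F)$.

If $k$ of the points $Rv_i$ are red and $x$ is the indicator that $0$ is red, then $x+\binom k2-xk\ge0$. Indeed, for $x=1$ the left side equals $(k-1)(k-2)/2$. Taking expectations gives
\begin{equation}\label{eq:tetra}
\delta+\sum_{i<j}\kappa\bigl(R(v_i-v_j)\bigr)-\sum_i\kappa(Rv_i)\ge0,
\end{equation}
a Boolean-quadratic constraint of the kind used in~\cite{DOV}. Also $\kappa(Ru)=0$, as there is no red $\ell_2$. Apply Lemma~\ref{l:line} to $Ru$, add $1.58$ times~\eqref{eq:tetra} and subtract $30\kappa(Ru)$. This yields
$$9.58\,\delta-1+\sum_{d=2}^{11}w_d\kappa(dRu)+1.58\Bigl(\sum_{i<j}\kappa\bigl(R(v_i-v_j)\bigr)-\sum_i\kappa(Rv_i)\Bigr)-30\kappa(Ru)\ge0.$$
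The coefficients of the values of $\kappa$ add up to $H(0)$. So Theorem~\ref{thm:transfer} applies with $c=9.58\,\delta-1+H(0)\delta^2$, and the integrand in its conclusion is $H$. By Lemma~\ref{l:H},
$$0\le9.58\,\delta-1-36.84\,\delta^2+3.05(\delta-\delta^2)=-1+12.63\,\delta-39.89\,\delta^2.$$
But $12.63^2=159.5169<159.56=4\cdot39.89$, so the right side is negative for every real $\delta$. This is a contradiction.
\end{proof}

\section{Avoiding a long blue line in $\E^n$}\label{s:high}

Let $m_1(\E^d)$ be the supremum of the upper densities of measurable subsets of $\E^d$ with no two points at distance $1$. All implied constants in this section are absolute.

\begin{theorem}\label{thm:high}
There is a constant $C$ such that, for every $n\ge2$,
$$L(n)\le\frac{Cn^4}{m_1(\E^{n+2})}.$$
\end{theorem}

Davies~\cite{D1} proved that $\chi(\E^d)\ge1/m_1(\E^d)$ for $d\ge4$. Together with Szlam's bound, Theorem~\ref{thm:high} therefore gives
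$$\chi(\E^n)-1\le L(n)\le Cn^4\chi(\E^{n+2}).$$
In particular, $L(n)^{1/n}$ and $\chi(\E^n)^{1/n}$ have the same lower limit and the same upper limit. Following Hoffman~\cite{hoffman}, Davies~\cite[Theorem~1]{D2} also showed that
\begin{equation}\label{eq:m1}
m_1(\E^d)\ge\frac14\Bigl(\frac{2}{3\sqrt3}\Bigr)^d\qquad(d\ge2).
\end{equation}
Hence $L(n)=O\bigl(n^4(3\sqrt3/2)^n\bigr)$.

Two lemmas precede the proof of Theorem~\ref{thm:high}. They trade two dimensions for a set that avoids a whole interval of distances. The first uses a splitting into low and high frequencies, as in Bourgain~\cite{bourgain}.

\begin{lemma}\label{l:plane}
There is a constant $C_0$ with the following property. Let $0<\alpha\le1$, let $q\ge C_0\alpha^{-8}$ be an integer, and divide the unit square into $q^2$ equal square cells. Suppose that each of two measurable subsets $X,Y$ of the square has density at least $\alpha$ in at least $\frac9{10}$ of the cells. Then every $d\in[\frac18,\frac14]$ is the distance between a point of $X$ and a point of $Y$.
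\end{lemma}
\begin{proof}
Let $\mu$ be the uniform probability measure on the circle of radius $d$ about the origin. Then $|\widehat\mu|\le1$ and $|\widehat\mu(\xi)|=O(|\xi|^{-1/2})$. Let $f$ and $g$ be obtained by averaging $1_X$ and $1_Y$ over each cell, and extend them by zero outside the square. If $|v|=d$, then $f(z)g(z+v)\ge\alpha^2$ on a set of area at least $(\frac34)^2-\frac2{10}>\frac13$. Hence $\langle f,\mu*g\rangle\ge\alpha^2/3$.

Let $h$ be $1_X-f$ or $1_Y-g$. Then $\|h\|_2\le1$, and $h$ has mean zero on each cell. Define $h_0$ by restricting $\widehat h$ to $|\xi|\le\sqrt q$. The Poincar\'e inequality on the cells gives
$$\|h_0\|_2^2=\langle h,h_0\rangle=O\bigl(q^{-1}\|\nabla h_0\|_2\bigr)=O\bigl(q^{-1/2}\|h_0\|_2\bigr).$$
Thus $\|h_0\|_2=O(q^{-1/2})$, and the decay of $\widehat\mu$ gives $\|\mu*h\|_2=O(q^{-1/4})$. It follows that $\langle1_X,\mu*1_Y\rangle\ge\alpha^2/3-O(q^{-1/4})$, which is positive if $C_0$ is large enough.
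\end{proof}

\begin{lemma}\label{l:robust}
For every $n\ge2$ there are $\varepsilon\in(0,\frac1{100}]$ with $\log(1/\varepsilon)=O(n^2)$, and a periodic measurable set $G\subset\E^n$ of density at least $m_1(\E^{n+2})/4$, such that no distance between points of $G$ lies in $[1-\varepsilon,1+\varepsilon]$.
\end{lemma}
\begin{proof}
Take a Borel set $A\subset\E^n\times\E^2$ that avoids distance $1$, has an integer period in each coordinate, and has density $\beta\ge m_1(\E^{n+2})/2$. Such a set is obtained by cutting a large cube out of a nearly extremal set and repeating it with gaps. By~\eqref{eq:m1}, $\log(1/\beta)=O(n)$. Put $\alpha=\beta^2/1600$ and $q=\lceil C_0\alpha^{-8}\rceil$, so that $\log q=O(n)$.

Write $A_x=\{z\in\E^2:(x,z)\in A\}$. Call the squares of the grid $q^{-j}\mathbb Z^2$ the squares of level $j$, and let $f_j(x,z)$ be the density of $A_x$ in the square of level $j$ containing $z$. Let $I_j$ be the mean of $\sqrt{f_j}$ over a period. Since $0\le f_j\le1$ and $f_j$ has mean $\beta$, we have $\beta\le I_j\le1$ for all $j\ge0$. Hence there is $j=O(n)$ with $I_{j+1}\ge0.99\,I_j$. Fix this $j$.

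Consider a pair $(x,Q)$, where $Q$ is a square of level $j$, and let $a$ be the density of $A_x$ in $Q$. Let $p$ be the proportion of the $q^2$ subsquares of $Q$ in which $A_x$ has density less than $a/100$. Call the pair \emph{even} if $p\le\frac1{10}$. By the Cauchy--Schwarz inequality, the mean of $\sqrt{f_{j+1}(x,\cdot)}$ over $Q$ is at most
$$\Bigl(\frac p{10}+\sqrt{1-p}\Bigr)\sqrt a.$$
This is at most $\sqrt a$ for every pair, and at most $0.96\sqrt a$ for a pair that is not even. By the choice of $j$, the pairs that are not even contribute at most a quarter of $I_j$. So the even pairs contribute at least $3\beta/4$, while the pairs with $a<\beta^2/16$ contribute at most $\beta/4$. Since $\sqrt a\le1$, there is a square $Q$ for which
$$G_0=\{x\in\E^n:(x,Q)\text{ is even and has }a\ge\beta^2/16\}$$
has density at least $\beta/2$.

Let $r=q^{-j}$ and $x,y\in G_0$. After rescaling, Lemma~\ref{l:plane} applies to $A_x\cap Q$ and $A_y\cap Q$, so every $d\in[r/8,r/4]$ is a distance between these two sets. As $A$ avoids distance $1$, it follows that $|x-y|^2\ne1-d^2$ for all such $d$. Thus $G_0$ avoids the interval of distances
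$$\Bigl[\sqrt{1-r^2/16},\ \sqrt{1-r^2/64}\Bigr],$$
whose length is at least $3r^2/128$. Let $G$ be the dilate of $G_0$ for which the midpoint of this interval becomes $1$, and put $\varepsilon=r^2/100$. Then $\log(1/\varepsilon)=2j\log q+\log100=O(n^2)$.
\end{proof}

As in~\cite{CF,CMXZ}, the colouring is now chosen at random.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $G$ and $\varepsilon$ from Lemma~\ref{l:robust}, and let $\gamma$ be the density of $G$. Put $m=\lceil Cn^4/m_1(\E^{n+2})\rceil$, where $C$ is large. We find a colouring with no red $\ell_2$ and no blue $\ell_m$.

Consider a Poisson process in $\E^n$ that has on average one point in a ball of radius $2n+2$. Attach to each of its points $c$ an independent, uniformly random translate $G_c$ of $G$. Say that $z\in\E^n$ is \emph{marked} if exactly one point $c$ of the process is within distance $2n+2$ of $z$, and this point satisfies $|z-c|\le2n$ and $z\in G_c$. Each $z$ is marked with probability
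$$e^{-1}\Bigl(\frac n{n+1}\Bigr)^n\gamma\ge\frac\gamma8.$$
Two marked points within distance $2$ of each other have the same $c$, so their distance is not in $[1-\varepsilon,1+\varepsilon]$. Colour a point red if it is at distance less than $\varepsilon/2$ from a marked point, and blue otherwise. There is then no red $\ell_2$.

Let $\Lambda=\frac\varepsilon n\mathbb Z^n$. For $a,b\in\Lambda$ with $m-2\le|a-b|\le m$, let $B_{a,b}$ be the event that none of the points
$$z_i=a+\frac i{m-1}(b-a),\qquad0\le i\le m-1,$$
is marked. The ends of any copy of $\ell_m$ are at distance less than $\varepsilon/2$ from some such $a$ and $b$. If $B_{a,b}$ fails, that copy has a red point.

Consecutive points $z_i$ are at least $\frac12$ apart. Taking every $(8n+9)$th of them gives at least $m/(13n)$ points with mutual distances greater than $4n+4$. These points are marked independently, so
$$\Pr(B_{a,b})\le\exp\Bigl(-\frac{\gamma m}{104n}\Bigr)\le\exp\Bigl(-\frac{Cn^3}{416}\Bigr).$$
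The event $B_{a,b}$ depends only on the points $c$ within distance $2m$ of $a$ and on their sets $G_c$. It is therefore independent of the family of all events $B_{a',b'}$ with $|a-a'|>4m$. The number of remaining events, including $B_{a,b}$ itself, is at most
$$D=(11mn/\varepsilon)^{2n}=\exp\bigl(O(n^3+n\log C)\bigr),$$
by Lemma~\ref{l:robust} and~\eqref{eq:m1}. If $C$ is large enough, then $eD\Pr(B_{a,b})\le1$ for all $n\ge2$. By the Lov\'asz local lemma~\cite{AS}, any finitely many of the events fail simultaneously with positive probability.

Thus, for every finite family of copies of $\ell_m$, some colouring without a red $\ell_2$ has a red point in each member of the family. By compactness of $\{\text{red},\text{blue}\}^{\E^n}$, a single colouring without a red $\ell_2$ has a red point in every copy of $\ell_m$. Hence $L(n)\le m-1$.
\end{proof}

\end{document}
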